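\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\tcov}{t_{\mathrm{cov}}}
\newcommand{\taucov}{\tau_{\mathrm{cov}}}
\newcommand{\taubl}{\tau_{\mathrm{bl}}}
\newcommand{\res}{R_{\mathrm{eff}}}

\begin{document}

\title{\bf The cover time and the last vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barlow, Ding, Nachmias and Peres bounded the cover time of a graph in terms
of its covering numbers in the resistance metric. We give a short,
self-contained proof of their theorem, with an explicit constant. The proof
rests on one observation: when a random walk is stopped on returning to its
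starting point and is conditioned on a random variable with $N$ values, the
square root of its expected local time has mean Dirichlet energy at most
$\log N$. We apply this to successive approximations of the last vertex to be
visited, and the theorem follows from the triangle inequality. No tail
estimates or isomorphism theorems are needed. The same observation also
bounds the blanket time.
\end{abstract}

\section{Introduction}

Run a simple random walk on a finite connected graph $G=(V,E)$ with $n\ge2$
vertices, and let $\taucov$ be the first time by which it has been
everywhere. The {\em cover time} $\tcov$ is the maximum of $\E\taucov$ over
all starting vertices; see \cite{AF,LPW} for background.

Matthews \cite{Matthews} showed that the largest hitting time determines
$\tcov$ up to a factor of order $\log n$. Kahn, Kim, Lov\'asz and Vu
\cite{KKLV} brought the uncertainty down to $(\log\log n)^2$ by examining the
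graph at many scales. Barlow, Ding, Nachmias and Peres \cite{BDNP} then
sharpened the upper bound of \cite{KKLV} to an analogue of Dudley's entropy
bound \cite{Dudley}, and used it to find the order of the cover time of
critical and near-critical random graphs. The purpose of this note is to give
a simpler proof of their bound.

Write $\res(x,y)$ for the effective resistance between $x$ and $y$, which is
a metric on $V$. Logarithms are natural unless a base is shown.

\begin{theorem}\label{thm-cover}
Let $R=\max_{x,y}\res(x,y)$. For $i\ge1$, let $A_i\subset V$ be a smallest
set such that every vertex is within resistance $2^{-i}R$ of a vertex of
$A_i$, and put $\alpha_i=2^{-i}\log|A_i|$. Then for every integer $m\ge0$,
\begin{equation}\label{eq-general}
\tcov\le 2\Big(1+\sqrt{2^{-m}\log n}+\sum_{i=1}^m\sqrt{2\alpha_i}\Big)^2R|E|\,.
\end{equation}
In particular, for $m=\max\{2,\lfloor\log_2\log n\rfloor\}$,
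\begin{equation}\label{eq-bdnp}
\tcov\le 110\Big(\sum_{i=1}^m\sqrt{\alpha_i}\Big)^2R|E|\,.
\end{equation}
\end{theorem}

Inequality \eqref{eq-bdnp} is Theorem 1.1 of \cite{BDNP}, with the universal
constant made explicit. The requirement $m\ge2$ is not written there. It only
affects $n<55$, where it cannot be dropped, since a star with two or more
leaves has $\alpha_1=0$.

The proof in \cite{BDNP} has three stages. The first is a large deviation
inequality for the local time at one vertex at the moment of the $k$-th visit
to another. This is quoted from \cite[Lemmas 5.1 and 5.2]{KKLV}, where it is
obtained by reducing to a two-state chain and proving a Chernoff bound for the
excursions. The second assigns a local time threshold to each scale, tuned so
that the failure probabilities are summable. The third restarts the walk to
turn a probability bound into an expectation bound. Ding, Lee and Peres
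\cite{DLP} later determined $\tcov$ up to a constant factor in terms of
Talagrand's $\gamma_2$ functional. Their upper bound implies the one in
\cite{BDNP}, and relies on the generalized second Ray--Knight theorem and on
estimates for Gaussian processes. Lehec \cite{Lehec} proved the $\gamma_2$
upper bound without Gaussian processes, and also for non-reversible chains, by
refining the three stages above.

Our proof keeps the chain of nets from \cite{KKLV,BDNP} and dispenses with all
three stages. We stop the walk just once, at the time $\tau$ when it has
covered the graph and come back, and we compare expectations. The mean local
time at the starting vertex is $\E\tau/(2|E|)$, whereas at the last vertex to
be discovered it is at most $R$. Lemma \ref{lem-energy} shows that the square
root of the mean local time changes by at most $\sqrt{2\alpha_iR}$ at the
$i$-th link of a chain joining these two vertices. It remains only to add up
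the changes.

The ideas behind the lemma come from elsewhere. The martingale in its proof,
and the role of the Dirichlet energy of the square root of an occupation
density, are those of Donsker and Varadhan \cite{DV}; see \cite{GLWY} for
deviation inequalities based on them. The use of Jensen's inequality is the
standard way to bound the maximum of $N$ random variables. Following a random
index through the nets, at an entropy cost for each scale, is in the spirit of
Asadi, Abbe and Verd\'u \cite{AAV}. We do not know of an earlier use of this
combination for cover times.

\medskip

It is remarked in \cite{BDNP} that their bound extends to the {\em blanket
time} of Winkler and Zuckerman \cite{WZ}. This is true of our proof as well.
Let $S_t$ be the walk, let $d_x$ be the degree of $x$, and define the
{\em local times}
\[
L_t(x)=\frac1{d_x}\,\#\{0\le j\le t: S_j=x\}\,.
\]
Let $\taubl$ be the first $t$ with $\min_xL_t(x)\ge\frac12\max_xL_t(x)$. As in
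\cite{KKLV}, the blanket time $B$ is the maximum of $\E\taubl$ over all
starting vertices.

\begin{proposition}\label{prop-blanket}
The bounds \eqref{eq-general} and \eqref{eq-bdnp} hold with $B/36$ in place of
$\tcov$.
\end{proposition}

\section{Proof of Theorem \ref{thm-cover}}\label{sec-proof}

Fix the starting vertex $S_0=o$. The {\em energy} of a function
$g:V\to\mathbb R$ is
\[
\En(g)=\sum_{\{x,y\}\in E}\big(g(x)-g(y)\big)^2
=\sum_{x}g(x)\sum_{y\sim x}\big(g(x)-g(y)\big)\,.
\]
We need two textbook descriptions of resistance (see \cite[Chapter 2]{LP} and
\cite[Chapter 9]{LPW}).
\begin{itemize}
\item[(a)] Dirichlet's principle: $(g(x)-g(y))^2\le\res(x,y)\,\En(g)$ for all
$g$, $x$ and $y$.
\item[(b)] A walk started at $x$ spends an expected time $d_x\res(x,o)$ at $x$
before it hits $o$.
\end{itemize}

Let $\tau$ be a stopping time of finite mean such that $\tau\ge\taucov$ and
$S_\tau=o$, and write $L=L_{\tau-1}$. Then $L(x)>0$ for every $x$, and
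$\sum_xd_xL(x)=\tau$. By a {\em random vertex} we mean any $V$-valued function
of the path of the walk.

\begin{lemma}\label{lem-energy}
Let $U$ be a random vertex with at most $N$ possible values, and let
$f(x)=\sqrt{\E[L(x)\mid U]}$. Then $\E\,\En(f)\le\log N$.
\end{lemma}

\begin{proof}
Given a deterministic $g:V\to(0,\infty)$, let $Pg(x)$ be its average over the
neighbors of $x$. The product $M_k=\prod_{t<k}g(S_{t+1})/Pg(S_t)$ is a positive
martingale with $M_0=1$, so $\E M_\tau\le1$. Since $S_\tau=S_0$, we may replace
$g(S_{t+1})$ by $g(S_t)$ throughout the product $M_\tau$. The inequality
$\log a\ge1-1/a$ then gives
\[
\log M_\tau\ \ge\ \sum_{t<\tau}\Big(1-\frac{Pg(S_t)}{g(S_t)}\Big)
=\sum_x\frac{L(x)}{g(x)}\sum_{y\sim x}\big(g(x)-g(y)\big)\,.
\]
Call the last expression $Y_g$, so that $\E e^{Y_g}\le1$. The random function
$f$ always equals one of at most $N$ deterministic positive functions. Hence
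$\E e^{Y_f}\le N$, and $\E Y_f\le\log N$ by Jensen's inequality. Finally,
conditioning on $U$ fixes $f$ and turns $L(x)$ into $f(x)^2$, so
$\E[Y_f\mid U]=\En(f)$.
\end{proof}

For a random vertex $U$, put $s(U)=\sqrt{\E L(U)}$. Suppose that $U$ has at
most $N$ values, and that $U'$ is a random vertex which is a function of $U$
and satisfies $\res(U,U')\le r$. With $f$ as in the lemma, $s(U)$ and $s(U')$
are the $L^2$ norms of the random variables $f(U)$ and $f(U')$. By (a), these
variables differ by at most $\sqrt{r\,\En(f)}$. The triangle inequality in
$L^2$ and the lemma therefore yield
\begin{equation}\label{eq-link}
|s(U)-s(U')|\le\sqrt{r\log N}\,.
\end{equation}
The case $N=1$ says that $\E L(x)$ is the same for all $x\in V$. Since
$\sum_xd_xL(x)=\tau$, we recover the familiar identity
\begin{equation}\label{eq-time}
\E\tau=2|E|\,s(o)^2\,.
\end{equation}

Next let $W$ be any random vertex. Set $A_0=\{o\}$ and $W_{m+1}=W$. For
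$i=m,\dots,0$, let $W_i$ be the point of $A_i$ nearest to $W_{i+1}$ in
resistance, with ties broken by a fixed rule. Then $W_i$ is a function of
$W_{i+1}$, we have $\res(W_{i+1},W_i)\le2^{-i}R$, and $W_0=o$. Moreover $W_i$
has at most $|A_i|$ values for $i\le m$, and $W_{m+1}$ has at most $n$. Adding
up \eqref{eq-link} along the chain, we get
\begin{equation}\label{eq-chain}
|s(W)-s(o)|\le D\,,\qquad\text{where }\
D=\sqrt{2^{-m}R\log n}+\sum_{i=1}^m\sqrt{2\alpha_iR}\,.
\end{equation}

Now take $\tau=\min\{t\ge\taucov:S_t=o\}$, and let $W=S_{\taucov}$ be the last
vertex to be discovered. There are no visits to $W$ before time $\taucov$, so
(b) and the strong Markov property give $\E L(W)=\E\res(W,o)\le R$. Thus
$s(o)\le\sqrt R+D$ by \eqref{eq-chain}, and \eqref{eq-time} shows that
\[
\E\taucov\le\E\tau\le2|E|\big(\sqrt R+D\big)^2\,.
\]
As $o$ was arbitrary, this is \eqref{eq-general}.

For the value of $m$ in \eqref{eq-bdnp} we have $2^{-m}\log n\le2$. Also
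$|A_2|\ge2$, because a ball of radius $R/4$ has diameter at most $R/2$. Hence
$1+\sqrt2\le3\sqrt{\log2}\le6\sqrt{\alpha_2}$, and the parenthesis in
\eqref{eq-general} is at most $(6+\sqrt2)\sum_{i=1}^m\sqrt{\alpha_i}$. Since
$2(6+\sqrt2)^2<110$, we obtain \eqref{eq-bdnp}. \qed

\begin{remark}
The proof also applies to a network with conductances $c_{xy}$, and so to
graphs with loops and multiple edges. Weight each sum over edges or neighbors
by $c_{xy}$, and read $d_x$ as $\sum_yc_{xy}$ and $2|E|$ as $\sum_xd_x$.
\end{remark}

\section{Proof of Proposition \ref{prop-blanket}}

Fix an integer $k$ and let $\sigma=\min\{\taubl,\max\{k,\taucov\}\}$. This
stopping time has finite mean and satisfies $1\le\taucov\le\sigma\le\taubl$.
We may therefore use \eqref{eq-time} and \eqref{eq-chain} with
$\tau=\min\{t\ge\sigma:S_t=o\}$.

Let $W$ be a vertex minimizing $L_{\sigma-1}$ and let $W^*$ be a vertex
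maximizing $L$, with ties broken by a fixed rule. As $\sigma-1<\taubl$,
\[
L_{\sigma-1}(W)\le\tfrac12\max_xL_{\sigma-1}(x)\le\tfrac12L(W^*)\,.
\]
The vertex $W$ is known at time $\sigma$. By (b) and the strong Markov
property, the local time it gains during $[\sigma,\tau)$ has mean at most $R$.
It follows that $s(W)^2\le\frac12s(W^*)^2+R$. Applying \eqref{eq-chain} to both
$W$ and $W^*$, we find that
\[
s(o)-D\le s(W)\le\frac{s(o)+D}{\sqrt2}+\sqrt R\,.
\]
Rearranging gives $s(o)\le(3+2\sqrt2)(\sqrt R+D)\le6(\sqrt R+D)$. By
\eqref{eq-time},
\[
\E\sigma\le\E\tau\le36\cdot2|E|\big(\sqrt R+D\big)^2\,.
\]
Since $\sigma$ increases to $\taubl$ as $k\to\infty$, monotone convergence
gives \eqref{eq-general} for $B/36$, and \eqref{eq-bdnp} follows from it as
before. \qed

\section{A concluding remark}

Lemma \ref{lem-energy} has a Gaussian counterpart. Let $\eta$ be the Gaussian
free field on $G$ with $\eta(o)=0$, and let $U$ be a random variable with at
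most $N$ values. The last three sentences of the proof of the lemma, applied
to $Y_g=\En(\eta,g)-\frac12\En(g)$ with $\En(\cdot,\cdot)$ the bilinear form of
the energy, show that $f=\E[\eta\mid U]$ satisfies
$\E\,\En(f/\sqrt2)\le\log N$. So the square root of the conditional mean local
time obeys the same inequality as the conditional mean of $\eta/\sqrt2$. This
is the normalization in the Ray--Knight theorem used in \cite{DLP}, and for
Theorem \ref{thm-cover} it is the only resemblance between the two fields that
one needs.

\end{document}
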